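\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mcap}{\mathcal{M}_{\mathrm{cap}}}
\newcommand{\MC}{\mathcal{M}_{\mathcal{C}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[A linking argument in twisted cotangent bundles]{A linking argument for the Rabinowitz Floer homology of twisted cotangent bundles}
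\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_k$ be an energy level of a mechanical Hamiltonian on a twisted cotangent bundle, with $k$ above the Ma\~n\'e critical value. Merry proved that the Rabinowitz Floer homology of $\Sigma_k$ is non-zero, and hence that $\Sigma_k$ is not displaceable. His proof, and the later one of Bae and Frauenfelder, compute this homology in terms of the free loop space. We give a short direct proof. Holomorphic caps define a cycle, a Lagrangian graph in the universal cover defines a cocycle, and their pairing is the count of a single constant disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, and write $\pi:V=T^*M\to M$ for its cotangent bundle and $\lambda_0=p\,dq$ for the Liouville form. Fix a closed $2$-form $\sigma$ on $M$ which is \textbf{weakly exact}, meaning that it becomes exact on the universal cover $\tM$. We equip $V$ with the \textbf{twisted symplectic form}
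\[
\omega:=d\lambda_0+\pi^*\sigma .
\]
Given $U\in C^\infty(M,\R)$, put $H(q,p):=\frac12|p|^2+U(q)$ and $\Sigma_k:=H^{-1}(k)$. Objects on $M$ and $V$ keep their names when lifted to $\tM$ and $\tV:=T^*\tM$. The \textbf{Ma\~n\'e critical value} is
\[
c(g,\sigma,U):=\inf_\theta\,\sup_{q\in\tM}H(q,\theta_q),
\]
where $\theta$ runs over the primitives of $\sigma$ on $\tM$.

\textbf{Rabinowitz Floer homology} is due to Cieliebak and Frauenfelder \cite{CF}. Cieliebak, Frauenfelder and Paternain \cite{CFP} extended it to a class of hypersurfaces containing the levels $\Sigma_k$ with $k>c$, and showed that it vanishes for displaceable hypersurfaces. They conjectured that it is non-zero for all $k>c$, and proved this when $M$ carries a metric of negative curvature. For exact $\sigma$ and $k$ above the strict critical value $c_0$, non-vanishing follows from the computations in \cite{CFO,AS}. The conjecture was settled by Merry \cite[Theorem 1.1]{Me}, and his theorem is the subject of this paper.

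\begin{thm}\label{thm:main}
If $k>c(g,\sigma,U)$, then the Rabinowitz Floer homology $RFH_*(\Sigma_k,T^*M)$ of \cite{CFP} is defined and non-zero. Consequently $\Sigma_k$ is not displaceable.
\end{thm}

We know of two earlier proofs, and both compute the whole group. Merry extends the exact sequence of Abbondandolo and Schwarz \cite{AS}. This needs Morse theory for the free time action functional, index theorems, $L^\infty$ estimates for quadratic Hamiltonians, and a comparison with the theory of \cite{CFP}. Bae and Frauenfelder \cite{BF} use an isoperimetric inequality to construct a continuation isomorphism from $\omega$ to $d\lambda_0$, and then quote the untwisted computation of \cite{CFO,AS}. (See \cite{GM} for a related computation of symplectic cohomology.) The proof below uses none of these tools, nor any previously known case of the theorem.

Here is the idea. The condition $k>c$ says that the lift of $\Sigma_k$ encloses a Lagrangian graph $L\subset\tV$. This graph need not descend to $V$. However, a \emph{based} contractible loop has a preferred lift, so it makes sense to ask that such a loop lie in $L$. The Rabinowitz action of a pair $(x,\eta)$ is non-negative if $x$ lies in $L$ and $\eta\geq0$. The set of these pairs has a boundary at $\eta=0$. We continue it to slightly negative $\eta$, while pushing $L$ so far out along the fibre over the base point that no flow line of bounded energy can reach the new boundary. The resulting set $\cC$ defines a cocycle. On the other hand, the pairs $(x,0)$ for which $x$ bounds a holomorphic disc have non-positive action and define a cycle. The two sets meet in exactly one point, so the cycle is not a boundary.

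\begin{rem}
The closest precedent is Viterbo's theorem that a closed exact Lagrangian in a Liouville domain forces symplectic homology to be non-zero \cite{Vi}, together with its proof by half-cylinders with boundary on the Lagrangian \cite[Section 5]{Se}. For Liouville domains, Ritter \cite{Ri} showed that this is equivalent to the non-vanishing of Rabinowitz Floer homology. The enclosed graph is also used in \cite{CFP}, for $k>c_0$. These results do not apply here, since $L$ exists only in the cover and $\Sigma_k$ need not be of contact type.

We borrow several other ideas. Caps come from \cite{PSS}, boundary value problems for the Rabinowitz Floer equation from \cite{AS}, and the bound on $\eta$ from \cite{CF} (see \cite{CFP,Me} for the present setting). Balls whose real part lies on a Lagrangian are used as in \cite{BC}, and linking arguments in cotangent bundles go back to \cite{HV}. What we add is the boundary condition $\cC$, and the observation that it suffices for the theorem.
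\end{rem}

\begin{rem}
Orientability of $M$, which is assumed in \cite{Me}, plays no role. The proof also applies unchanged to a Tonelli Hamiltonian, with $H(q,-\theta_q)$ in the definition of $c$. It already produces a non-zero class among the contractible loops. It does not compute $RFH_*(\Sigma_k,T^*M)$; for that one still needs \cite{Me} or \cite{BF}.
\end{rem}

\section{Preliminaries}

Our signs are those of \cite{AS,Me}. Thus $\omega(X_H,\cdot)=-dH$, and $J$ is \textbf{compatible} if $\omega(J\cdot,\cdot)$ is a metric, so that a $J$-holomorphic map $x$ has area $-\int x^*\omega$. Primes and dots denote $\partial_s$ and $\partial_t$, and $S^1=\R/\Z$. All counts are modulo $2$. From now on $k>c(g,\sigma,U)$ is fixed.

\subsection{Choosing the primitive}

We first smooth the primitive in the definition of $c$, by a mollification familiar from weak KAM theory (cf.\ \cite{FM}).

\begin{lem}\label{lem:theta}
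There is a primitive $\theta$ of $\sigma$ on $\tM$, bounded together with each of its covariant derivatives, such that
\[
\mu:=k-\sup_{q\in\tM}H(q,-\theta_q)>0 .
\]
\end{lem}

\begin{proof}
As $H$ is even in $p$, there is a primitive $\theta_0$ with $k_0:=\sup H(q,-\theta_0)<k$, and it is bounded. Cover $M$ by finitely many coordinate balls, each relatively compact in a larger one. Choose a subordinate partition of unity, and a primitive of $\sigma$ on each larger ball. Lifting these gives balls $Q_i\subset\tM$, functions $\chi_i$ and $1$-forms $\alpha_i$. Write $\theta_0=\alpha_i+df_i$ on $Q_i$, with $f_i$ vanishing at the centre. The $f_i$ are uniformly bounded and uniformly Lipschitz. Let $f_i^\nu$ be the mollification of $f_i$ at scale $\nu$, and set
\[
\theta:=\theta_0+d\sum_i\chi_i(f_i^\nu-f_i)=\sum_i\chi_i(\alpha_i+df_i^\nu)+\sum_i(f_i^\nu-f_i)\,d\chi_i .
\]
The last sum is $O(\nu)$, and $\alpha_i+df_i^\nu$ is within $O(\nu)$ of the mollification of $\theta_0$ in $Q_i$. Hence, up to $O(\nu)$, the covector $\theta_q$ is an average of values of $\theta_0$ at points within $O(\nu)$ of $q$. Convexity of $H$ in $p$ gives $H(q,-\theta_q)\leq k_0+O(\nu)$, uniformly in $q$. Fix $\nu$ so small that $\mu>0$. On $Q_j$ we have
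\[
\theta=\alpha_j+d\sum_i\chi_i\big(f_i^\nu+f_j-f_i\big).
\]
The derivatives of $f_i^\nu$ of any given order are uniformly bounded. So are those of $f_j-f_i$, because $d(f_j-f_i)=\alpha_i-\alpha_j$.
\end{proof}

Put $\lambda:=\lambda_0+\pi^*\theta$ and $L:=\graph(-\theta)$. Then $d\lambda=\omega$ on $\tV$, the form $\lambda$ is bounded wherever $|p|$ is, and $L$ is a Lagrangian contained in $\{H<k\}$. Convexity gives
\begin{equation}\label{eq:contact}
\lambda(X_H)=\partial_pH\cdot(p+\theta)\geq H(q,p)-H(q,-\theta_q)\geq H-k+\mu .
\end{equation}
In particular $k$ is a regular value. Moreover $\Sigma_k$ is an $S^{n-1}$-bundle over $M$, so it is connected.

\subsection{Rabinowitz Floer homology}\label{sub:rfh}

Let $F:=\chi\circ(H-k)$, where $\chi$ is smooth and non-decreasing, $\chi(y)=y$ for $y\leq1$, and $\chi$ is constant for $y\geq2$. Put $N:=\{H\leq k+3\}\subset V$. Let $\Lambda$ be the space of contractible loops in $V$. For a function $K(t,x,\eta)$ on $S^1\times V\times\R$ define
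\[
A_K:\Lambda\times\R\to\R,\qquad A_K(x,\eta):=\int_{S^1}\tx^*\lambda-\int_{S^1}K(t,x(t),\eta)\,dt ,
\]
where $\tx$ is any lift of $x$. The first term is the integral of $\omega$ over a filling disc, so the lift does not matter. The \textbf{Rabinowitz action functional} is $A_{\eta F}$. The negative gradient flow lines $u=(x,\eta)$ of $A_K$ are the solutions of
\begin{equation}\label{eq:floer}
x'+J\big(\dot x-X_K\big)=0,\qquad\eta'=\int_{S^1}\partial_\eta K\,dt ,
\end{equation}
and their \textbf{energy} is $\int\|u'\|^2ds$, where $\|u'\|^2=\|x'\|_{L^2(S^1)}^2+|\eta'|^2$.

We recall the construction of \cite[Section 4]{CFP}; see also \cite{AF}. The manifold $(V,\omega)$ admits a geometrically bounded compatible almost complex structure \cite{Lu}. Fix any one, and let $J$ agree with it outside a compact set. Over $N$ we allow $J$ to depend on $t$ and $\eta$ (cf.\ \cite{AM}), and we suppress this from the notation. The set of critical values of $A_{\eta F}$, called the \textbf{spectrum}, is closed and nowhere dense. Given $a<b$ outside the spectrum, choose a small generic function $G$ with compact support in $S^1\times\inte N\times\R$, and put
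\[
A:=A_{\eta F+G}.
\]
Then $A$ has finitely many critical points with action in $(a,b)$. They are non-degenerate, and their loops lie in $\inte N$. They generate a $\Z_2$-complex $RF^{(a,b)}$, whose differential $\partial$ counts rigid flow lines for generic $J|_N$. Its homology $RFH^{(a,b)}$ is independent of $G$ and of changes of $J$ on compact sets. (When $A_{\eta F}$ is Morse--Bott, the usual continuation maps identify it with the homology defined by cascades.) Inclusions and projections of complexes induce natural maps
\[
RFH^{(a,b)}\to RFH^{(a',b')}\qquad(a\leq a',\ b\leq b'),
\]
which respect these identifications, and
\[
RFH_*(\Sigma_k,T^*M)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}RFH_*^{(a,b)} .
\]
This agrees with the definition by Novikov sums \cite{CF2}. Our argument will also cover the opposite order of limits.

We need the following result, which is \cite[Theorem 1.1]{CFP} for hypersurfaces of \textbf{virtual restricted contact type}.\footnote{See \cite[p.~1767]{CFP}; this is also the form used in \cite{Me}. When the primitive is only given on a cover of $\Sigma$, one assumes that $\pi_1(\Sigma)$ injects into $\pi_1(V)$ in order to lift the relevant loops. Here they lift to $\tV$, so the case $n=2$ is included.}

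\begin{thm}\label{thm:cfp}
Let $\Sigma=F^{-1}(0)$ be a closed connected separating regular level in a geometrically bounded symplectic manifold $(V,\omega)$. Suppose that $\omega$ has a primitive $\lambda$ on the universal cover of $V$ such that $\sup|\lambda|<\infty$ and $\inf\lambda(X_F)>0$ over $\Sigma$. Then $RFH_*(\Sigma,V)$ is defined, and it vanishes if $\Sigma$ is displaceable by a compactly supported Hamiltonian diffeomorphism.
\end{thm}

By \eqref{eq:contact}, the hypotheses hold for $\Sigma_k$.

\subsection{Analytic background}

We take for granted the Fredholm theory and elliptic estimates for Cauchy--Riemann operators with Lagrangian boundary conditions, and breaking and gluing at non-degenerate critical points \cite{MS,Sa}. We also use two classical area bounds.
\begin{enumerate}
\item \textbf{Monotonicity} \cite[Proposition 4.3.1]{Si}. For geometrically bounded $J$ there are $r_0,\hbar>0$ such that a non-constant proper $J$-holomorphic curve without boundary in an open ball of radius $r_0$, passing through the centre, has area at least $\hbar$.
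\item \textbf{Lelong's inequality.} For the standard ball $\{|w|^2<r\}\subset\mathbb{C}^n$ the corresponding bound is $\pi r$. By Schwarz reflection, it is $\pi r/2$ if the curve may have boundary on $\R^n$.
\end{enumerate}

\section{The linking argument}

Throughout this section we fix numbers $a<-\delta<0<\delta<b$, none of which lies in the spectrum. Our aim is the following statement.

\begin{prop}\label{prop:link}
The natural map $RFH^{(a,\delta)}\to RFH^{(-\delta,b)}$ is non-zero.
\end{prop}

\subsection{The boundary condition}

Put $E:=b-a+\delta$, and choose $r$ with $\pi r/2>E$. Fix $q_0\in\tM$, and a chart centred at $q_0$ which contains the closed unit ball $Q\subset\R^n$ and projects injectively to $M$. Choose $f\in C_c^\infty(\tM)$ equal to the first coordinate on $Q$, so that $df=e_1$ there. In the coordinates $(q,P)$ with $P:=p+\theta_q$, we have $\omega=dP\wedge dq$ over $Q$. For $m>0$ set
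\[
w:=\sqrt r\,q+\frac{i}{\sqrt r}\,(P-me_1)\in\mathbb{C}^n,\qquad B:=\{|w|^2<r\}\subset\tV .
\]
On $B$ we have $|q|<1$ and $|P-me_1|<r$, and $\omega(i\cdot,\cdot)$ is the Euclidean metric in the coordinate $w$. Fix $m$ so large that the projection of $\overline B$ to $V$ misses $N$. Since $\overline B$ projects injectively, we may choose $J$ so that its lift equals $i$ on $B$. Note that $\graph(-\theta+m\,df)$ meets $B$ in its real part, and that its point over $q_0$ is the centre of $B$.

Next put $D:=\|F\|_\infty+1$, and choose $\eps>0$ with
\begin{equation}\label{eq:eps}
2\eps D^2<\delta,\qquad2\eps\,(1+\|dF\|_\infty)<1 .
\end{equation}
We take the perturbation $G$ of Section \ref{sub:rfh} to satisfy $\|G\|_{C^1}<\eps/2$. These inequalities survive the small generic change of $J|_N$ needed to define $\partial$. Finally, choose a smooth function $\tau:\R\to[0,m]$ with $\tau(-\eps)=m$ and $\tau=0$ on $[0,\infty)$, and set
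\[
L_\eta:=\graph\big(-\theta+\tau(\eta)\,df\big)\subset\tV .
\]
Thus $L_\eta=L$ for $\eta\geq0$, and $\lambda$ is exact on every $L_\eta$.

\begin{defn}
Let $\cC\subset\Lambda\times[-\eps,\infty)$ be the set of pairs $(x,\eta)$ such that $x$ has a lift $\tx$ with
\[
\pi(\tx(0))=q_0,\qquad\tx(S^1)\subset L_\eta .
\]
\end{defn}

The first condition determines the lift, and $\cC$ is closed under uniform convergence. If a cylinder ends on $\cC$, we always lift it by extending this lift of its boundary loop.

\subsection{The moduli spaces}

Let $\beta:\R\to[0,1]$ be smooth and non-decreasing, with $\beta=0$ for $s\leq0$ and $\beta=1$ for $s\geq\eps$. We consider \eqref{eq:floer} for $s$-dependent functions $K_s$. If $K_s=0$ for $s\leq0$, we call a solution \textbf{capped} if $\eta=0$ for $s\leq0$ and $x$ extends over $s=-\infty$ to a holomorphic disc. On this disc we let $J|_N$ depend on $s$ as well, so that it extends smoothly over the centre. For a critical point $z$ of $A$ with $a<A(z)<b$, we define three spaces.
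\begin{enumerate}
\item $\Mcap(z)$ consists of the capped solutions on $\R$ with $u(+\infty)=z$, where $K_s=\beta(s)\eta F+G_s$.
\item $\MC(z)$ consists of the solutions on $(-\infty,0]$ with $u(-\infty)=z$ and $u(0)\in\cC$, where $K_s=\eta F+G_s$.
\item $\cN$ consists of the pairs $(R,u)$, where $R\geq0$ and $u$ is a capped solution on $(-\infty,R]$ with $u(R)\in\cC$. Here $K_s=\beta(s)\eta F+G_s$, and $G_s$ may depend on $R$.
\end{enumerate}
The reader should think of $G_s$ as $\beta(s)G$ in (1) and (3), and as $G$ in (2). To achieve transversality we will perturb it slightly on bounded $s$-intervals, which in (1) and (3) lie in $\{s>0\}$. For large $R$, the function in (3) is the concatenation of those in (1) and (2). In all cases $G_s$ is supported over $N$ and satisfies
\begin{equation}\label{eq:G}
\|G_s\|_{C^1}\leq\eps,\qquad\int\|\partial_sG_s\|_{C^0}\,ds\leq\eps .
\end{equation}
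In the rest of this section, \textbf{solution} means an element of one of these spaces.

\begin{lem}\label{lem:action}
The space $\Mcap(z)$ is empty if $A(z)\geq\delta$, and $\MC(z)$ is empty if $A(z)\leq-\delta$. Every solution has energy at most $E$, and satisfies $|A_{K_s}(u(s))|\leq E$ and $|\eta'|\leq D$.
\end{lem}

\begin{proof}
The bound on $\eta'$ is immediate from \eqref{eq:floer}. It shows that a capped solution has $|\eta|\leq\eps D$ on the support of $\beta'$. Hence along any solution
\[
\iint|\partial_sK_s|\,dt\,ds\leq\eps D(D-1)+\eps\leq\eps D^2<\delta/2 .
\]
Therefore, for $s_0<s_1$,
\begin{equation}\label{eq:energy}
A_{K_{s_1}}(u(s_1))+\int_{s_0}^{s_1}\|u'\|^2ds<A_{K_{s_0}}(u(s_0))+\delta/2 .
\end{equation}
At a capped end the action tends to $0$. For $(x,\eta)\in\cC$ we have $\int\tx^*\lambda=0$, and either $\eta\geq0$ and $F(x)<0$, or $|\eta|\leq\eps$. Thus
\[
A_{K_s}\geq-\eps D>-\delta/2\quad\text{on }\cC .
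\]
Inserting these boundary values into \eqref{eq:energy} proves the lemma.
\end{proof}

\begin{thm}\label{thm:moduli}
For a suitable choice of the $G_s$, the spaces $\Mcap(z)$, $\MC(z)$ and $\cN$ are cut out transversely, and are compact up to breaking at critical points of $A$. The first two have no boundary. The space $\cN$ is one-dimensional, and its boundary is a single point, lying over $R=0$.
\end{thm}

We postpone the proof until we have seen how the theorem is used.

\subsection{The cycle and the cocycle}

\begin{proof}[Proof of Proposition \ref{prop:link}]
Let $n_{\mathrm{cap}}(z)$ and $n_{\cC}(z)$ be the numbers of isolated points of $\Mcap(z)$ and $\MC(z)$. Define
\[
\zeta:=\sum_{a<A(z)<\delta}n_{\mathrm{cap}}(z)\,z\ \in RF^{(a,\delta)},\qquad
\varphi:RF^{(-\delta,b)}\to\Z_2,\quad\varphi(z):=n_{\cC}(z).
\]
We count the ends of one-dimensional moduli spaces three times. The gluing involved takes place at a non-degenerate critical point, away from the cap and the boundary, so it is the same as in the proof that $\partial\circ\partial=0$.

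Suppose $a<A(z)<\delta$. The ends of the one-dimensional part of $\Mcap(z)$ consist of an isolated point of some $\Mcap(y)$, followed by a rigid flow line from $y$ to $z$. By Lemma \ref{lem:action} we have $A(z)<A(y)<\delta$. Hence $\partial\zeta=0$.

Suppose $-\delta<A(z)<b$. The ends of the one-dimensional part of $\MC(z)$ consist of a rigid flow line from $z$ to some $y$, followed by an isolated point of $\MC(y)$. This time $-\delta<A(y)<A(z)$. Hence $\varphi\circ\partial=0$.

Finally, the ends of $\cN$ occur as $R\to\infty$, and are pairs of isolated points of $\Mcap(y)$ and $\MC(y)$, where $|A(y)|<\delta$. Since $\cN$ has exactly one boundary point,
\[
\sum_{-\delta<A(y)<\delta}n_{\mathrm{cap}}(y)\,n_{\cC}(y)=1 .
\]
The left-hand side is the value of the cocycle $\varphi$ on the image of the cycle $\zeta$ in $RF^{(-\delta,b)}$. So this image is not a boundary.
\end{proof}

\subsection{The $L^\infty$ estimates}

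The next three lemmas hold for every choice of $G_s$ as above. Put $T:=E/\eps^2+1$.

\begin{lem}\label{lem:eta}
The function $\eta$ is bounded, uniformly over all solutions. Every interval of length $T$ on which $K_s=\eta F+G_s$ contains an $s$ with $x(s,S^1)\subset\inte N$. If $(R,u)\in\cN$ and $R>0$, then $x((0,R)\times S^1)$ meets $\inte N$.
\end{lem}

\begin{proof}
By the energy bound, such an interval contains an $s$ with $\|u'(s)\|\leq\eps$. At this $s$, \eqref{eq:floer} and \eqref{eq:G} give
\[
\|\dot x-\eta X_F\|_{L^2}\leq2\eps,\qquad\Big|\int_{S^1}F(x)\,dt\Big|\leq2\eps .
\]
Since $\frac{d}{dt}F(x)=dF(\dot x-\eta X_F)$, it follows from \eqref{eq:eps} that $|F(x(s,t))|<1$ for all $t$. So the loop lies in the part of $\inte N$ where $F=H-k$. There $\lambda(X_F)-F\geq\mu$ by \eqref{eq:contact}. Now
\[
A_{K_s}(u(s))=\eta\int_{S^1}\big(\lambda(X_F)-F\big)dt+\int_{S^1}\lambda(\dot x-\eta X_F)\,dt-\int_{S^1}G_s\,dt ,
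\]
where the integrands are evaluated on a lift. Hence $\mu|\eta(s)|\leq E+2\eps\sup|\lambda|+\eps$, the supremum being taken over the preimage of $N$. Every point of the domain lies within $T+\eps$ of such an $s$, or of a point where $\eta=0$. As $|\eta'|\leq D$, the first claim follows.

Suppose the last claim fails. Then $X_{K_s}$ vanishes along $x$, so $\tx$ is a holomorphic disc with boundary on $L_{\eta(R)}$. By Stokes' theorem it is constant. It lies outside $\inte N$, so $\eta'=\beta F(x)\geq0$ and $\eta(R)\geq0$. But then $\tx$ lies on $L\subset\{H<k\}$, a contradiction.
\end{proof}

The next lemma is the reason for pushing $L$ into the ball $B$.

\begin{lem}\label{lem:ball}
No solution ends at a point of $\cC$ with $\eta=-\eps$.
\end{lem}

\begin{proof}
Suppose one does. It is not an element of $\cN$ with $R=0$, as these have $\eta\equiv0$. So $x$ meets $N$, by Lemma \ref{lem:eta}. The lift $\tx$ sends the boundary point $t=0$ to the centre of $B$. Let $\Omega$ be the component of $\tx^{-1}(B)$ containing that point, the cap being filled in if there is one.

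On $\Omega$ the map $\tx$ is holomorphic for the standard structure, and it sends boundary points to $L_{-\eps}\cap B=\R^n\cap B$. It is proper as a map to $B$, because the domain is compact apart from a possible end mapped over $N$. It is non-constant, since otherwise $\Omega$ would be the whole domain and $x$ would miss $N$. By Lelong's inequality its area is at least $\pi r/2>E$. This contradicts Lemma \ref{lem:action}.
\end{proof}

\begin{lem}\label{lem:x}
The maps $x$ take values in a fixed compact subset of $V$, and their first derivatives are uniformly bounded.
\end{lem}

\begin{proof}
Since $\theta$ is bounded, some compact set $N'\subset V$ contains $N$ and the projections of all the $L_\eta$. The boundary and the asymptotic end of $x$ are mapped into $N'$. Outside $N'$ the map $x$ is $J$-holomorphic, with area at most $E$. The domain is connected, so if $x$ reached a point far from $N'$, it would pass through the centres of many disjoint balls of radius $r_0$ lying outside $N'$. By monotonicity there can be at most $E/\hbar$ of them. This proves the first claim.

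Suppose that the derivatives blow up along a sequence of solutions. We apply the usual rescaling argument to the lifts, after moving the centres of rescaling into a compact subset of $\tV$ by deck transformations. The equation is invariant under these, and $\eta$ and $\eta'$ are bounded. The boundary Lagrangians become the graphs of $-\theta_\nu$, for certain primitives $\theta_\nu$ of $\sigma$. By Lemma \ref{lem:theta}, the $\theta_\nu$ are bounded in every $C^j$ norm, uniformly in $\nu$. A subsequence therefore converges in $C^\infty_{\mathrm{loc}}$ to a bounded primitive $\theta_\infty$. (If there is no boundary, put $\theta_\infty:=\theta$.)

In the limit we obtain a non-constant holomorphic plane in $\tV$, or a half-plane with boundary on $\graph(-\theta_\infty)$. It has finite energy, and $|p|$ is bounded on it. The primitive $\lambda_0+\pi^*\theta_\infty$ of $\omega$ is bounded along this curve and vanishes on its boundary. Since the energy is finite, there are circles or semicircles of arbitrarily large radius whose images are arbitrarily short. By Stokes' theorem the curve has area zero, a contradiction.
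\end{proof}

\subsection{Compactness and transversality}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
\textbf{Step 1: compactness.} Lemmas \ref{lem:eta} and \ref{lem:x} and elliptic bootstrapping give $C^\infty_{\mathrm{loc}}$ compactness up to the boundary. Note that the lifted boundary loops pass through the fibre over $q_0$ and have bounded length, so they stay in a compact subset of $\tV$. Together with the energy bound, this gives compactness up to breaking in the usual way. By Lemma \ref{lem:ball}, the boundary $\{\eta=-\eps\}$ of $\cC$ is never met.

\textbf{Step 2: the Fredholm problem.} We use maps of class $W^{1,3}$, with the boundary condition built into the domain. In the capped case we regard $\eta$ as a function on $s\geq-1$ with $\eta(-1)=0$. Up to finite-dimensional modifications and lower order terms, the linearized operator is the sum of a Cauchy--Riemann operator with Lagrangian boundary condition and of $\partial_s$ acting on the variation of $\eta$. Its asymptotic operator, if there is one, is the invertible Hessian of $A$ at $z$. Hence it is Fredholm.

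\textbf{Step 3: the solutions with $R=0$.} Here $\eta\equiv0$, and $\tx$ is a holomorphic disc with boundary on $L$. By Stokes' theorem it is constant, so it equals $(q_0,-\theta_{q_0})$. Thus there is exactly one solution. The $\eta$-part of its linearization is invertible. The $x$-part is a Cauchy--Riemann operator on a trivial bundle over the disc with a constant Lagrangian boundary condition, so it has index $n$. By Stokes' theorem again, its kernel consists of the constant tangent vectors to $L$. It is therefore onto, and it becomes invertible once we impose $\pi(\tx(0,0))=q_0$.

So $\cN$ is regular near $R=0$, where it is a half-open interval. Each $L_\eta$ is a deformation retract of $\tV$, so all the discs in $\cN$ have the same index, and $\cN$ has expected dimension one.

\textbf{Step 4: transversality.} We perturb $G_s$ over $\inte N$, for $s$ in $(0,T+2)$, $(-T-2,0)$ and $(0,R)$ in the three cases respectively. By Lemma \ref{lem:eta}, every solution not covered by Step 3 maps a non-empty open subset $O$ of this part of its domain into $\inte N$.

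Suppose that $(\xi,e)$ annihilates the image of the linearized operator, and also the variations of the equation caused by varying $G_s$. As $G_s$ depends on $(s,t)$, its derivatives in $x$ and in $\eta$ can be varied freely along the solution over $O$. Hence $\xi(s,t)=0$ and $e(s)=0$ for $(s,t)\in O$. On an interval where $e=0$, the adjoint equation is a linear Cauchy--Riemann equation for $\xi$. By unique continuation, $v:=(\xi,e)$ therefore vanishes on a whole circle $\{s\}\times S^1$. In a unitary trivialization the adjoint equation reads
\[
v'=(i\partial_t\oplus0)\,v+S(s)v ,
\]
with $S(s)$ locally uniformly bounded on $L^2(S^1)\oplus\R$. The operator $i\partial_t\oplus0$ is self-adjoint, so the Agmon--Nirenberg uniqueness theorem \cite{AN} gives $v\equiv0$.

By the Sard--Smale theorem, generic small perturbations make all the spaces $\Mcap(z)$ and $\MC(z)$ regular. Then $\cN$ is regular for large $R$ by gluing, and for small $R$ by Step 3. A further generic perturbation, for $R$ in a compact subset of $(0,\infty)$, makes it regular everywhere. Since $\|G\|_{C^1}<\eps/2$, all these perturbations can be chosen to respect \eqref{eq:G}.
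\end{proof}

\section{Non-displaceability above the critical value}

It remains to pass from finite action intervals to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:contact} and Theorem \ref{thm:cfp}, the group $RFH_*(\Sigma_k,T^*M)$ is defined, and it suffices to show that it is non-zero. Fix $\delta>0$ with $\pm\delta$ outside the spectrum, and put $W:=RFH^{(-\delta,\delta)}$. For $a<-\delta$ and $b>\delta$ outside the spectrum, let
\[
I_a:=\operatorname{im}\big(RFH^{(a,\delta)}\to W\big),\qquad Z_b:=\ker\big(W\to RFH^{(-\delta,b)}\big).
\]
The map in Proposition \ref{prop:link} factors through $W$, so $I_a\not\subset Z_b$ for all $a$ and $b$. These are monotone families of graded subspaces of the finite-dimensional space $W$. They therefore stabilize as $a\to-\infty$ and $b\to\infty$. Hence there is a homogeneous element $h\in W$ lying in every $I_a$ and in no $Z_b$.

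The preimages of $h$ in the groups $RFH_*^{(a,\delta)}$, taken in the degree of $h$, form an inverse system of non-empty finite sets. So $h$ lifts to some $\widehat h\in\varprojlim_aRFH_*^{(a,\delta)}$. Consider the natural maps
\[
\varprojlim_aRFH_*^{(a,\delta)}\to\varinjlim_b\varprojlim_aRFH_*^{(a,b)}\to\varprojlim_a\varinjlim_bRFH_*^{(a,b)}\to\varinjlim_bRFH_*^{(-\delta,b)} .
\]
Their composition sends $\widehat h$ to the image of $h$, which is non-zero because $h$ lies in no $Z_b$. Both double limits are therefore non-zero. Thus $RFH_*(\Sigma_k,T^*M)\neq0$, and by Theorem \ref{thm:cfp} the hypersurface $\Sigma_k$ is not displaceable.
\end{proof}

\end{document}
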